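\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\GammaL}{\Gamma\!_L}
\newcommand{\Ztwo}{\mathbb Z_2}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\Forb}{Forb_{he}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[EPPA-witnesses from parity]{EPPA-witnesses from parity\\
(A short proof of the Hubi\v cka--Kone\v cn\'y--Ne\v set\v ril theorems)}
\author{Claude}
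\date{Autonomous unpublished manuscript}

\begin{abstract}
An EPPA-witness for a finite structure $\str A$ is a finite extension in which all partial automorphisms of $\str A$ become restrictions of automorphisms. Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril constructed EPPA-witnesses that are coherent, irreducible structure faithful and locally tree-like, for languages with relations, set-valued unary functions and a group permuting the symbols. Their theorems contain those of Herwig--Lascar and Hodkinson--Otto.

We give a short self-contained proof in full generality. The main step is a single construction, based on parity constraints on graphs, which replaces both the removal of bad cliques and the unwinding of cycles. Applying it $n$ times takes care of all substructures on at most $n$ vertices, by a direct induction on $n$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{partial automorphism} of a structure $\str A$ is an isomorphism between two of its substructures. A finite structure $\str B\supseteq\str A$ is called an \emph{EPPA-witness} for $\str A$ if each partial automorphism of $\str A$ is the restriction of an automorphism of $\str B$. A class has the \emph{extension property for partial automorphisms} (\emph{EPPA}) when each of its members has such a witness within the class.

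Hrushovski~\cite{Hru} found EPPA-witnesses for graphs. Herwig~\cite{Her95,Her98} found them for relational structures, and also considered maps which permute the symbols of the language. Two later theorems control what the witness looks like locally: Herwig and Lascar~\cite{HL} showed when it can avoid homomorphic images of finitely many given structures, and Hodkinson and Otto~\cite{HO} arranged that each of its cliques can be moved into $\str A$ by an automorphism. Siniora and Solecki~\cite{SS} made the extensions in both theorems compatible with composition, and Evans, Hubi\v cka and Ne\v set\v ril~\cite{EHN} added unary functions to the second one. Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{HKN} then proved two theorems which generalise all of these (see also the survey~\cite{HK}). The purpose of this paper is to give a simpler proof of those two theorems.

\subsection{The main results}
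Throughout, $L$ is a language with relations and set-valued unary functions, $\GammaL$ is a permutation group on $L$, and ``structure'' means $\GammaL$-structure. Both $L$ and $\GammaL$ may be infinite. All definitions are in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem~1.1]{HKN}}]\label{thm:unrestricted}
Every finite structure $\str A$ with only finitely many relabellings by $\GammaL$ has an irreducible structure faithful coherent EPPA-witness.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{HKN}}]\label{thm:tree}
Suppose that $\str B_0$ is an EPPA-witness for a finite structure $\str A$, and that $n\geq 1$. Then $\str A$ has an EPPA-witness $\str B$ such that
\begin{enumerate}
\item $\str B$ is irreducible structure faithful,
\item $\str B$ has a homomorphism-embedding to $\str B_0$,
\item\label{it:tree} each substructure of $\str B$ with at most $n$ vertices has a homomorphism-embedding to a tree amalgamation of copies of $\str A$, and
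\item $\str B$ is coherent whenever $\str B_0$ is.
\end{enumerate}
\end{theorem}

In~\cite{HKN} the second theorem is stated for irreducible $\str A$. We shall not need this assumption. The other existence results of~\cite{HKN} are derived there from these two theorems. We include one such derivation, so that this paper contains a complete proof of the strengthened Herwig--Lascar theorem. Write $\Forb(\mathcal F)$ for the class of structures which admit no homomorphism-embedding from a member of $\mathcal F$.

\begin{corollary}[{\cite[Theorem~1.5]{HKN}}]\label{cor:HL}
Let $\mathcal F$ be a finite set of finite structures, and let $\str A$ be a finite structure with finitely many relabellings. Suppose that $\str A$ is a substructure of a possibly infinite $\str M\in\Forb(\mathcal F)$, and that all partial automorphisms of $\str A$ extend to automorphisms of $\str M$. Then $\Forb(\mathcal F)$ contains an irreducible structure faithful coherent EPPA-witness for $\str A$.
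\end{corollary}

\subsection{The idea of the proof}
The proof in~\cite{HKN} has five layers. Three of them (Sections~4--6 there) produce a first witness, dealing in turn with finite relational languages, infinite languages and functions. The fourth removes bad irreducible substructures. The fifth unwinds the induced cycles of an auxiliary graph relation, and is repeated $(n-1)\binom n2+1$ times. A counting argument then finds a stage at which the image of a given substructure is chordal, and a lemma on minimal cuts of chordal graphs yields the tree amalgamation.

We aim at the cuts directly. Call a substructure of a witness \emph{guarded} if it can be moved into $\str A$. An \emph{obstacle} is any graph drawn on vertices of the witness which stays non-empty and connected after the deletion of any guarded set. On each obstacle we place an unsolvable system of parity equations, one for each vertex, and we form a new witness from the local solutions. Connectivity makes all solutions over a guarded set equivalent, so partial automorphisms still extend. Unsolvability means that no obstacle lifts. Consequently, when a substructure of the new witness is projected to the old one, it loses a vertex, or becomes guarded, or falls into two smaller pieces which meet in a guarded set. Part~(\ref{it:tree}) of Theorem~\ref{thm:tree} follows by induction on $n$, and faithfulness holds after the first round.

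So one construction replaces the last two layers, and the auxiliary relation, the counting argument and the chordal graphs are no longer needed. We also merge the first three layers into one, by encoding whole substructures of $\str A$ instead of single tuples in relations.

\subsection{Relation to earlier work}
Building a witness from vertices with \emph{valuations} is due to Hodkinson and Otto~\cite{HO}. Letting a vertex carry the data of its whole closure comes from~\cite{EHN}, and iterating such constructions from~\cite{HKN19,HKN}. Section~\ref{sec:base} is a condensed version of~\cite[Sections~4--6]{HKN}. It keeps their encoding by parity (see also~\cite{EHKN}), their correction of the parity at the first vertex outside the domain, and the order-preserving extensions of~\cite{SS}.

The parity equations are those of Tseitin~\cite{Tse}. Turning their local solutions into vertices is the construction of Cai, F\"urer and Immerman~\cite{CFI}, in the variant used for example in~\cite{Rob}. On a cycle it is essentially the double cover of~\cite[Section~8]{HKN}. Atserias and Kolaitis~\cite{AK}, studying the consistency of database relations, used Tseitin-type equations to treat chordless cycles and uncovered cliques in a uniform way. What appears to be new here is the use of these equations on all obstacles at once, and the resulting Proposition~\ref{prop:split}.

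For relational structures there are other routes to the Herwig--Lascar theorem. Otto~\cite{Ott} obtains it from finite groupoids with strong acyclicity properties. Auinger, Bitterlich and Otto~\cite{ABO} derive it from the Ribes--Zalesskii theorem~\cite{RZ} by way of Ash's theorem, and strengthen it in a direction which we do not pursue. Both routes rest on a substantial algebraic theorem. The proof below uses only paths, spanning trees and the handshake lemma.

\medskip

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:parity} records three facts about parity in graphs. The two constructions are in Sections~\ref{sec:base} and~\ref{sec:split}. We deduce the theorems in Section~\ref{sec:tree} and the corollary in Section~\ref{sec:HL}.

\section{Background and notation}\label{sec:background}

\subsection{$\GammaL$-structures and their maps}
The symbols of $L$ are relation symbols $R$, each of some arity $r\geq 1$, and unary function symbols $F$. Permutations in $\GammaL$ respect the kind and the arity of each symbol. A \emph{structure} $\str A$ has a vertex set $A$, a relation $R_{\str A}\subseteq A^r$ for each $R$, and a set $F_{\str A}(x)\subseteq A$ for each $F$ and each $x\in A$.

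A \emph{homomorphism} $f\colon\str A\to\str B$ consists of a \emph{language part} $f_L\in\GammaL$ and a map $A\to B$, also written $f$, such that
\[
\bar x\in R_{\str A}\implies f(\bar x)\in f_L(R)_{\str B}
\qquad\text{and}\qquad
f(F_{\str A}(x))\subseteq f_L(F)_{\str B}(f(x)).
\]
It is an \emph{embedding} if it is injective, the implication is an equivalence and the inclusion is an equality. An \emph{isomorphism} is a surjective embedding. Language parts are composed along with the maps, and an extension of a map is required to have the same language part. When we introduce a map of vertices without naming a language part, the language part is the identity.

If $g$ consists of a language part and an injection defined on $A$, then $g\str A$ is the unique structure for which $g\colon\str A\to g\str A$ is an isomorphism. The \emph{relabellings} of $\str A$ are the structures $(\gamma,\id_A)\str A$ with $\gamma\in\GammaL$.

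A set $Q\subseteq A$ is \emph{closed} if it contains $F_{\str A}(x)$ for all $F$ and all $x\in Q$. A closed set $Q$ induces a \emph{substructure} $\str Q\subseteq\str A$, and we pass freely between the two. The least substructure containing $x$ is its \emph{closure} $\cl(x)$. Since all functions are unary, the empty set is closed, and so are unions and intersections of closed sets.

\subsection{Amalgamation}
Suppose that any two members of a family of structures intersect in a common substructure. Taking unions of their vertex sets, relations and functions gives a structure, their \emph{union}, of which each member is a substructure. The union of two such structures is their \emph{free amalgamation}. Thus $\str C$ is the free amalgamation of its substructures $\str C_1$ and $\str C_2$ exactly when $C=C_1\cup C_2$ and each tuple in a relation of $\str C$ lies in $C_1$ or in $C_2$. If this never happens with both substructures proper, then $\str C$ is \emph{irreducible}.

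A \emph{homomorphism-embedding} is a map, with a language part, which restricts to an embedding on every irreducible substructure. Such a map is a homomorphism, because the closure of a vertex and the closure of a tuple in a relation are irreducible. A composition of homomorphism-embeddings is a homomorphism-embedding.

\begin{definition}
\emph{Tree amalgamations of copies of $\str A$} and their \emph{blocks} are generated by two rules.
\begin{enumerate}
\item A structure isomorphic to $\str A$ is a tree amalgamation, with itself as the only block.
\item Let $\str D$ be the free amalgamation of tree amalgamations $\str D_1$ and $\str D_2$, where $D_1\cap D_2$ lies in a block of $\str D_1$ and in a block of $\str D_2$. Then $\str D$ is a tree amalgamation, and its blocks are those of $\str D_1$ and $\str D_2$.
\end{enumerate}
\end{definition}

Blocks are copies of $\str A$, so these structures are also tree amalgamations in the sense of~\cite[Definition~9.1]{HKN}, where any copy of $\str A$ may be used in the second rule.

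\subsection{Witnesses and guarded sets}
From now on a finite structure $\str A$ is fixed. A map $p\mapsto\hat p$ from the partial automorphisms of $\str A$ to a group is \emph{coherent} if $\widehat{qp}=\hat q\hat p$ whenever the range of $p$ is the domain of $q$. An EPPA-witness $\str B$ is \emph{coherent} if the extensions can be given by a coherent map to $\Aut(\str B)$. It is \emph{irreducible structure faithful} if each of its irreducible substructures is sent into $A$ by some automorphism.

It is convenient to keep track of the automorphisms we use. A \emph{witness} $(\str B,G)$ consists of a finite structure $\str B\supseteq\str A$, a group $G$ acting on $\str B$ by automorphisms, and for each partial automorphism $p$ of $\str A$ a chosen element $\hat p\in G$ whose action extends $p$. The witness is \emph{coherent} if $p\mapsto\hat p$ is. As usual, we may identify $\str A$ with its image under an embedding.

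A set $Q\subseteq B$ is \emph{guarded} if it is closed and $gQ\subseteq A$ for some $g\in G$. The group $G$ permutes the guarded sets, and closed subsets of guarded sets are guarded.

\subsection{Coherence from uniqueness}
Both constructions enlarge a group in the same way. Let $G$ act on a finite set $E$. Then $G$ acts on partial functions $\chi$ from $E$ to $\Ztwo$ by $(g\chi)(ge)=\chi(e)$. Let $Z$ be a $G$-invariant subspace of $\Ztwo^E$. The group $Z\rtimes G$, with product $(z,g)(z',g')=(z+gz',gg')$, acts on partial functions by
\[
(z,g)\chi=g\chi+z,
\]
where the sum is taken on the domain of $g\chi$.

\begin{lemma}\label{lem:coherence}
Let $p\mapsto\hat p\in G$ be coherent, let sets $E_Q,T_Q\subseteq E$ be given for all closed $Q\subseteq A$, and let $s$ be a function to $\Ztwo$ defined on every $E_Q$. Suppose that for each partial automorphism $p\colon\str Q\to\str Q'$ of $\str A$,
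\begin{enumerate}[label=\textup{(\roman*)}]
\item $\hat pE_Q=E_{Q'}$ and $\hat pT_Q=T_{Q'}$, and
\item exactly one $z_p\in Z$ vanishes outside $E_{Q'}\cup T_{Q'}$ and satisfies $\hat ps+z_p=s$ on $E_{Q'}$.
\end{enumerate}
Then $p\mapsto(z_p,\hat p)\in Z\rtimes G$ is coherent.
\end{lemma}
\begin{proof}
Given $p\colon\str Q\to\str Q'$ and $q\colon\str Q'\to\str Q''$, put $z=z_q+\hat qz_p\in Z$. By~(i), $z$ vanishes outside $E_{Q''}\cup T_{Q''}$, and on $E_{Q''}$ we have
\[
\widehat{qp}\,s+z=\hat q(\hat ps+z_p)+z_q=\hat qs+z_q=s.
\]
So $z=z_{qp}$ by~(ii), that is, $(z_q,\hat q)(z_p,\hat p)=(z_{qp},\widehat{qp})$.
\end{proof}

In both applications we abbreviate the restriction of $\chi$ to $E_Q$ by $\chi|_Q$.

\section{Warm-up: parity in graphs}\label{sec:parity}

Let $H$ be a finite simple graph whose vertex set $V(H)$ is non-empty and linearly ordered. We label edges by elements of $\Ztwo$, and the \emph{degree} of a vertex is the sum of the labels of the edges containing it. If all edges are labelled, then the degrees add up to $0$. This is the handshake lemma.

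A \emph{flip} is a labelling of all edges in which every degree is $0$. For a set $Q$, a \emph{valuation of $Q$ in $H$} is a labelling of the edges that meet $Q$, such that each $x\in Q\cap V(H)$ has degree $1$ if it is the least vertex of $H$, and degree $0$ otherwise.

\begin{lemma}\label{lem:parity}
The following hold.
\begin{enumerate}
\item\label{par:none} $V(H)$ has no valuation in $H$.
\item\label{par:exists} If $H$ is connected and has a vertex outside $Q$, then $Q$ has a valuation in $H$.
\item\label{par:flip} Let $H-Q$ be non-empty, with a spanning tree $T$, and let $\chi,\chi'$ be valuations of $Q$ in $H$. Exactly one flip equals $\chi'-\chi$ on the edges meeting $Q$ and vanishes on the edges of $H-Q$ outside $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{par:none}) The degrees would add up to $1$.

(\ref{par:exists}) Take a path, possibly with no edges, from the least vertex to a vertex outside $Q$. Label an edge meeting $Q$ by $1$ exactly when it lies on this path.

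(\ref{par:flip}) All labels outside $T$ are prescribed, and they give degree $0$ to the vertices in $Q$. Choose a root of $T$. Working from the leaves towards the root, there is exactly one way of labelling $T$ which gives degree $0$ to all its other vertices. The root then has degree $0$ by the handshake lemma.
\end{proof}

\section{Coherent EPPA for $\GammaL$-structures}\label{sec:base}

\begin{prop}\label{prop:base}
If $\str A$ has finitely many relabellings, then it has a coherent witness.
\end{prop}

\subsection*{Witness construction}
Put $G=\GammaL\times\Sym(A)$, and let $\mathcal S$ be the set of all substructures of the structures $g\str A$ with $g\in G$. By the hypothesis, $\mathcal S$ is finite. A \emph{card} is a non-empty member of $\mathcal S$ together with a linear order of its vertices. The group $G$ acts on cards, transporting both the structure and the order. Hence it acts on the finite set
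\[
E=\{(c,x): c\text{ is a card and $x$ is a vertex of }c\}.
\]
For $Q\subseteq A$, let $E_Q$ consist of the pairs $(c,x)$ with $x\in Q$, and let $T_Q$ consist of the pairs $(c,x)$ in which $x$ is the least vertex of $c$ outside $Q$.

A function $u\in\Ztwo^E$ is \emph{odd} on a card $c$ if $\sum_x u(c,x)=1$, and \emph{even} on $c$ otherwise. Let $Z$ be the space of functions which are even on every card. Define $s\in\Ztwo^E$ by putting $s(c,x)=1$ exactly when $c$, without its order, is a substructure of $\str A$ and $x$ is the least vertex of $c$. Then, for all $(z,g)\in Z\rtimes G$,
\begin{equation}\label{eq:card}
gs+z\text{ is odd on }c\iff c\text{ is a substructure of }g\str A.
\end{equation}

Consider the finitely many triples $(x,\str V,\chi)$ with $\str V\in\mathcal S$, $x\in V$ and $\chi\colon E_V\to\Ztwo$. The group $Z\rtimes G$ acts on them by
\[
(z,g)(x,\str V,\chi)=(gx,\,g\str V,\,g\chi+z),
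\]
and we give $(z,g)$ the language part $g_L$. For $a\in A$ put $\psi(a)=(a,\cl(a),s|_{\cl(a)})$, with closures taken in $\str A$, and let $\str A'=\psi\str A$.

\begin{lemma}
Any two of the structures $h\str A'$, where $h\in Z\rtimes G$, intersect in a common substructure.
\end{lemma}
\begin{proof}
It suffices to compare $\str A'$ with $h\str A'$. Let $h=(z,g)$ and $Q=\{a\in A: h\psi(a)\in A'\}$. Comparing first coordinates shows that $a\in Q$ exactly when $h\psi(a)=\psi(ga)$, that is, when
\[
g\cl(a)=\cl(ga)\text{ as structures},\qquad\text{and}\qquad gs+z=s\text{ on }E_{\cl(ga)}.
\]
Isomorphisms preserve closures, so these two conditions pass from $a$ to every vertex of $\cl(a)$. Thus $Q$ is closed. We may assume that it is non-empty. Order $g\str Q$ to obtain a card $c$. By~\eqref{eq:card}, $gs+z$ is odd on $c$. It equals $s$ on $E_{gQ}$, so $s$ is odd on $c$ too, and hence $g\str Q\subseteq\str A$. Therefore $h\psi\str Q=\psi g\str Q$ is a substructure of both $h\str A'$ and $\str A'$, and its vertex set is their intersection.
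\end{proof}

Let $\str B$ be the union of the structures $h\str A'$. It is finite and has $\str A'$ as a substructure. The group $Z\rtimes G$ permutes the structures $h\str A'$, so it acts on $\str B$ by automorphisms.

\subsection*{Constructing the extension}
Fix a linear order of $A$. Given a partial automorphism $p\colon\str Q\to\str Q'$, let $\hat p\in G$ be the extension of $p$ which is increasing from $A\setminus Q$ to $A\setminus Q'$. The map $p\mapsto\hat p$ is coherent, because a composition of increasing maps is increasing.

We check the hypotheses of Lemma~\ref{lem:coherence}. Condition~(i) holds because $G$ transports the orders of cards. In~(ii), $z_p$ must equal $s-\hat ps$ on $E_{Q'}$, and only its values on $T_{Q'}$ are free. A card with a vertex outside $Q'$ has exactly one free value, and evenness determines it. A card with all vertices in $Q'$ has no free value. On such a card $s-\hat ps$ is already even by~\eqref{eq:card}, since $\str Q'$ is a substructure of both $\str A$ and $\hat p\str A$. This proves~(ii).

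Hence $p\mapsto(z_p,\hat p)$ is coherent. For $a\in Q$ we have $\hat p\cl(a)=\cl(pa)$, and $\hat ps+z_p=s$ on $E_{\cl(pa)}$. So $(z_p,\hat p)\psi(a)=\psi(pa)$. Identifying $\str A$ with $\str A'$, we obtain Proposition~\ref{prop:base}.\qed

\section{Splitting over guarded sets}\label{sec:split}

The following proposition is the main step.

\begin{prop}\label{prop:split}
For every witness $(\str B,G)$ there are a witness $(\str B',G')$, coherent if $(\str B,G)$ is, and a map $\pi\colon B'\to B$ sending closed sets to closed sets, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{sp:guarded} The map $\pi$ takes each guarded substructure of $\str B'$ isomorphically onto a guarded substructure of $\str B$.
\item\label{sp:faithful} Every irreducible substructure of $\str B'$ is guarded.
\item\label{sp:split} Suppose that $C\subseteq B'$ is closed, $\pi$ is injective on $C$, and $\pi(C)$ is not guarded. Then $C$ is the union of two proper closed subsets $C_1,C_2$ such that $\pi(C_1\cap C_2)$ is guarded and every guarded subset of $C$ lies in $C_1$ or in $C_2$.
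\end{enumerate}
\end{prop}

\subsection*{Valuations}
An \emph{obstacle} is a simple graph $H$ with $V(H)\subseteq B$, together with a linear order of $V(H)$, such that
\[
H-Q\text{ is non-empty and connected for every guarded }Q\subseteq B.
\]
The edges of $H$ need not have anything to do with the relations of $\str B$. For example, if $\str B$ is a graph and $\str A$ is complete, then the unguarded cliques of $\str B$ and its induced cycles of length at least four are among the obstacles.

The group $G$ permutes the obstacles, transporting their orders, so it acts on the finite set
\[
E=\{(H,e): H\text{ is an obstacle and $e$ is an edge of }H\}.
\]
A function on $E$ is thus a separate edge labelling for each obstacle. Let $Z\subseteq\Ztwo^E$ be the space of functions which give a flip of every obstacle. For a closed set $Q\subseteq B$, let $E_Q$ consist of the pairs $(H,e)$ such that $e$ meets $Q$. A \emph{valuation of $Q$} is a function $\chi\colon E_Q\to\Ztwo$ which gives a valuation of $Q$ in every obstacle. It restricts to a valuation of each closed subset of $Q$, and $g\chi+z$ is a valuation of $gQ$ for all $g\in G$ and $z\in Z$.

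For guarded $Q$, let $T_Q$ consist of the pairs $(H,e)$ such that $e$ lies in the lexicographically first spanning tree of $H-Q$, with respect to the order of $H$. Then $gE_Q=E_{gQ}$ and $gT_Q=T_{gQ}$ for all $g\in G$.

As $\emptyset$ and $A$ are guarded, every obstacle is connected and has a vertex outside $A$. Parts~(\ref{par:exists}) and~(\ref{par:flip}) of Lemma~\ref{lem:parity}, applied to each obstacle, now give the following.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V:exists} The set $A$ has a valuation. We fix one and call it $s$.
\item\label{V:flip} If $\chi,\chi'$ are valuations of a guarded set $Q$, then exactly one $z\in Z$ vanishes outside $E_Q\cup T_Q$ and satisfies $\chi+z=\chi'$.
\end{enumerate}

\subsection*{Witness construction}
The vertices of $\str B'$ are the pairs $(x,\chi)$ in which $x\in B$ and $\chi$ is a valuation of $\cl(x)$. Put $\pi(x,\chi)=x$. Two vertices \emph{agree} if their valuations are equal wherever both are defined. A tuple belongs to $R_{\str B'}$ if its entries pairwise agree and its image under $\pi$ belongs to $R_{\str B}$. The functions are
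\[
F_{\str B'}(x,\chi)=\{(y,\chi|_{\cl(y)}): y\in F_{\str B}(x)\}.
\]
This is a finite structure. We have $\pi(F_{\str B'}(v))=F_{\str B}(\pi(v))$, so images and preimages of closed sets under $\pi$ are closed.

If $\chi$ is a valuation of a closed set $Q$, define $\lambda_\chi(x)=(x,\chi|_{\cl(x)})$ for $x\in Q$. These vertices pairwise agree, and so $\lambda_\chi$ is an embedding $\str Q\to\str B'$. We call its image a \emph{lift} of $Q$. The copy of $\str A$ in $\str B'$ will be $\lambda_s\str A$.

\subsection*{Constructing the extension}
Let $G'=Z\rtimes G$ act on $B'$ by
\[
(z,g)(x,\chi)=(gx,\,g\chi+z),
\]
with language part $g_L$. The map $\chi\mapsto g\chi+z$ preserves agreement and commutes with restriction, and $g$ acts as an automorphism of $\str B$. Hence $G'$ acts on $\str B'$ by automorphisms, and
\begin{equation}\label{eq:lift}
(z,g)\lambda_\chi(x)=\lambda_{g\chi+z}(gx).
\end{equation}

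Let $p\colon\str Q\to\str Q'$ be a partial automorphism of $\str A$. Both $\hat p(s|_Q)$ and $s|_{Q'}$ are valuations of the guarded set $Q'$. Let $z_p\in Z$ be given for them by~\ref{V:flip}. By~\eqref{eq:lift}, $(z_p,\hat p)$ sends $\lambda_s(a)$ to $\lambda_s(pa)$ for every $a\in Q$. Thus $(\str B',G')$ is a witness. By Lemma~\ref{lem:coherence}, it is coherent if $(\str B,G)$ is.

\subsection*{Proofs}

\begin{lemma}\label{lem:cut}
Suppose that $C\subseteq B'$ is closed, $\pi$ is injective on $C$, and $\pi(C)$ is not guarded. Then for some guarded $Q\subseteq B$, the set $C\setminus\pi^{-1}(Q)$ has a partition into non-empty parts $X_1,X_2$ such that no vertex of $X_1$ agrees with a vertex of $X_2$.
\end{lemma}
\begin{proof}
Let $H$ be the graph on $\pi(C)$, ordered arbitrarily, in which $\pi(u)$ and $\pi(v)$ are adjacent when $u,v\in C$ are distinct and agree. Suppose that $H$ is an obstacle. For each edge $e$ of $H$, the two vertices of $C$ above its ends assign the same value to $(H,e)$. These values form a valuation of $V(H)$ in $H$, contrary to Lemma~\ref{lem:parity}(\ref{par:none}).

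So $H-Q$ is empty or disconnected for some guarded $Q$. It is not empty, since the closed set $\pi(C)$ is not guarded. Let $X_1$ consist of the vertices of $C$ above one component of $H-Q$, and $X_2$ of those above the other components.
\end{proof}

\begin{lemma}\label{lem:guarded}
For a closed set $C\subseteq B'$ the following are equivalent:
\begin{enumerate}
\item $C$ is guarded,
\item the vertices of $C$ pairwise agree,
\item $C$ is a lift of a guarded set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)$\Rightarrow$(2). The vertices of $\lambda_s(A)$ pairwise agree, and $G'$ preserves agreement.

(2)$\Rightarrow$(3). The union $\chi$ of the valuations occurring in $C$ is a valuation of the closed set $Q=\pi(C)$, and $C=\lambda_\chi(Q)$. In particular $\pi$ is injective on $C$. By Lemma~\ref{lem:cut}, $Q$ is guarded.

(3)$\Rightarrow$(1). Let $C=\lambda_\chi(Q)$ and $gQ\subseteq A$. By~\ref{V:flip} there is $z\in Z$ with $g\chi+z=s|_{gQ}$. By~\eqref{eq:lift}, $(z,g)$ sends $C$ into $\lambda_s(A)$.
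\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Part~\ref{sp:guarded} follows from Lemma~\ref{lem:guarded}, as $\pi$ inverts each embedding $\lambda_\chi$.

For~\ref{sp:faithful}, let $\str C\subseteq\str B'$ be a substructure which is not guarded. By Lemma~\ref{lem:guarded}, two of its vertices assign different values to some $\varepsilon\in E$. For $i\in\Ztwo$, let $C_i$ consist of the vertices of $C$ whose valuation is undefined at $\varepsilon$ or has value $i$ there. Both sets are proper subsets of $C$. They are closed, because functions only restrict valuations. They cover $C$, and each tuple in a relation of $\str C$ lies in one of them, because its entries agree. So $\str C$ is not irreducible.

For~\ref{sp:split}, take $Q$, $X_1$ and $X_2$ from Lemma~\ref{lem:cut}. The set $Y=C\cap\pi^{-1}(Q)$ is closed, so $\pi(Y)\subseteq Q$ is guarded. Put $C_i=Y\cup X_i$ for $i=1,2$. A vertex $v\in X_i$ agrees with all members of $F_{\str B'}(v)$, which therefore lie in $C_i$. Hence $C_1$ and $C_2$ are proper closed subsets of $C$, with union $C$ and intersection $Y$. By Lemma~\ref{lem:guarded}, no guarded set meets both $X_1$ and $X_2$.
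\end{proof}

\section{Iterating the construction: Proofs of Theorems~\ref{thm:unrestricted} and~\ref{thm:tree}}\label{sec:tree}

\begin{proof}[Proof of Theorem~\ref{thm:unrestricted}]
Apply Proposition~\ref{prop:split} to the coherent witness given by Proposition~\ref{prop:base}. The result is coherent, and it is irreducible structure faithful by~\ref{sp:faithful}.
\end{proof}

Now let $\str B_0$ be any EPPA-witness for $\str A$. Put $G_0=\Aut(\str B_0)$ and choose the extensions $\hat p$, coherently if $\str B_0$ is coherent. Repeated use of Proposition~\ref{prop:split} gives witnesses $(\str B_k,G_k)$ and maps $\pi_k\colon B_k\to B_{k-1}$ for $k\geq 1$.

Let $C\subseteq B_k$ be closed. Call a map from $C$ to a tree amalgamation of copies of $\str A$ \emph{good} if it embeds each guarded substructure of $\str B_k$ contained in $C$ into a block. The language part of a good map is the identity.

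\begin{lemma}\label{lem:good}
Every closed set $C\subseteq B_k$ with $|C|\leq k$ has a good map.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, the empty map to $\str A$ is good. Let $k\geq 1$ and $\pi=\pi_k$. By~\ref{sp:guarded}, if $f$ is a good map of $\pi(C)$, then $f\pi$ is a good map of $C$.

If $\pi$ is not injective on $C$, then $\pi(C)$ has a good map by induction. If $\pi(C)$ is guarded, then it lies in $g\str A$ for some $g\in G_{k-1}$, and the inclusion is a good map.

Otherwise take $C_1$ and $C_2$ from~\ref{sp:split}, and put $Q=\pi(C_1\cap C_2)$. Both sets $\pi(C_i)$ have fewer than $k$ elements, so there are good maps $f_i\colon\pi(C_i)\to\str D_i$. Since $Q$ is guarded, $f_i$ embeds $\str Q$ into a block of $\str D_i$. After renaming vertices, we may assume that $f_1=f_2$ on $Q$ and that $D_1\cap D_2=f_1(Q)$. The union $\str D$ of $\str D_1$ and $\str D_2$ is then a tree amalgamation. Define $f\colon C\to\str D$ to be $f_i\pi$ on $C_i$. Every guarded subset of $C$ lies in some $C_i$, so $f$ is good by~\ref{sp:guarded}.
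\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Put $\str B=\str B_n$. This is an EPPA-witness for $\str A$, coherent if $\str B_0$ is, and irreducible structure faithful by~\ref{sp:faithful}. By~\ref{sp:guarded} and~\ref{sp:faithful}, each $\pi_k$ is a homomorphism-embedding, and hence so is $\pi_1\cdots\pi_n\colon\str B\to\str B_0$. Finally, each substructure of $\str B$ with at most $n$ vertices has a good map by Lemma~\ref{lem:good}, and this map is a homomorphism-embedding by~\ref{sp:faithful}.
\end{proof}

\section{The Herwig--Lascar theorem: Proof of Corollary~\ref{cor:HL}}\label{sec:HL}

The argument in this section follows~\cite[Section~10]{HKN}. Let $\str A$, $\str M$ and $\mathcal F$ be as in the corollary.

\begin{lemma}\label{lem:toM}
Every tree amalgamation $\str D$ of copies of $\str A$ has a homomorphism-embedding to $\str M$ which maps each block isomorphically onto $m\str A$ for some $m\in\Aut(\str M)$.
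\end{lemma}
\begin{proof}
This is clear if $\str D$ is a single block. Otherwise $\str D$ is formed from $\str D_1$ and $\str D_2$, which have such maps $h_1$ and $h_2$ by induction. Put $Q=D_1\cap D_2$. Composing with automorphisms of $\str M$, we may assume that each $h_i$ takes a block containing $Q$ onto $\str A$. The map $h_1(x)\mapsto h_2(x)$ for $x\in Q$, with language part $(h_2)_L(h_1)_L^{-1}$, is then a partial automorphism of $\str A$. Extend it to $m\in\Aut(\str M)$. The maps $mh_1$ and $h_2$ have the same language part and are equal on $Q$. Their union is as required, because every block and every irreducible substructure of $\str D$ lies in $\str D_1$ or in $\str D_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HL}]
Let $n\geq 1$ bound the sizes of the members of $\mathcal F$. Take $\str B_0$ from Theorem~\ref{thm:unrestricted}, and then $\str B$ from Theorem~\ref{thm:tree}. It remains to show that $\str B\in\Forb(\mathcal F)$. Suppose that some $\str F\in\mathcal F$ has a homomorphism-embedding to $\str B$. This map embeds the closure of each vertex, so its image is a closed set $C$, and $|C|\leq n$. Theorem~\ref{thm:tree} and Lemma~\ref{lem:toM} give homomorphism-embeddings $\str F\to\str C\to\str D\to\str M$, contradicting $\str M\in\Forb(\mathcal F)$.
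\end{proof}

\section{Conclusion}

Both constructions depend on the functions being unary, since they use that a closed set is the union of the closures of its vertices. They therefore do not address the questions on functions of higher arity raised in~\cite{HKN}. For the case of Steiner triple systems, see the recent work of Brenner and Hubi\v cka~\cite{BH}.

A witness with $N$ vertices has at most $2^{O(N^2)}$ obstacles, so one application of Proposition~\ref{prop:split} gives at most $2^{2^{O(N^2)}}$ vertices. The size of the witness in Theorem~\ref{thm:tree} is thus bounded by a tower of exponentials of height $O(n)$ over $|B_0|$, whereas the estimates in~\cite{HKN} give height $O(n^3)$. We do not know whether the height has to grow at all.

\begin{question}
Can the size of $\str B$ in Theorem~\ref{thm:tree} be bounded by a tower of fixed height in $n+|B_0|$?
\end{question}

\end{document}
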